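\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\htt}{\operatorname{ht}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{definition}{Definition}

\begin{document}
\title{Non-zero Fourier coefficients of meromorphic modular forms modulo primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the Fourier coefficients of a meromorphic modular form which are not divisible by a given prime $p$. Earlier lower bounds require the poles to lie at cusps or at supersingular points. For forms of integral weight and level prime to $p$, we treat the remaining case: if there is a pole at an ordinary point, then $\gg X^{2/3}/\log X$ of the first $X$ coefficients lie outside any given residue class modulo $p$. This covers reciprocals of Eisenstein series and the values of the Faber polynomials of $j$ at ordinary invariants. The proof combines Hecke operators of large prime index with a Sturm bound for residue classes modulo powers of $p$ and a determinant argument.
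\end{abstract}
\maketitle

\section{Introduction and statement of results}

By a theorem of Serre \cite{Se}, almost all Fourier coefficients of a holomorphic modular form of integral weight with integer coefficients are divisible by a given prime $p$. For odd $p$, Bella\"iche and Soundararajan \cite{BS} found an asymptotic formula for the number of the remaining ones. Both results rest on Galois representations and on the fact that the Hecke translates of the form span a finite-dimensional space. This fails once the form has poles, and it is then difficult even to show that many coefficients are non-zero modulo $p$. The present paper addresses this problem for poles in the upper half-plane.

Most of what is known concerns poles at the cusps, where the model question is the parity of the partition function. Bella\"iche, Green, and Soundararajan \cite{BGS} proved that a weakly holomorphic form of half-integral weight which does not vanish modulo $p$ has $\gg\sqrt{X}/\log\log X$ non-zero coefficients modulo $p$ up to $X$. Wang \cite{Wa} recently showed that the partition function takes each parity $\gg X^{3/4}/(\log X\log\log X)$ times. Both proofs multiply by a dilate of the Dedekind eta function, which vanishes at the cusps and has very few terms. Such a factor has no zeros in the upper half-plane, so it cannot remove a pole there.

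Forms with poles in the upper half-plane go back to the work of Hardy and Ramanujan \cite{HR} on reciprocals of Eisenstein series. Berndt and Yee \cite{BY} proved congruences for quotients of Eisenstein series, and Dewar \cite{De} restricted the primes for which they can have simple congruences. The behavior modulo $p$ depends on the elliptic curves attached to the poles. A supersingular pole disappears after multiplication by a power of the Hasse invariant, whose $q$-expansion is $1$, and one then has congruences as in \cite{BGKMR,BKO}. An ordinary pole cannot be removed in this way. Such poles are central to the work of Ono \cite{On1,On2} and Ono and Swaminathan \cite{OS} on partition numbers in quadratic progressions. To our knowledge, no lower bound by a power of $X$ has been proved for the number of non-zero coefficients of a general form with an ordinary pole.

We now fix notation. Let $\F$ be an algebraic closure of $\F_p$ and suppose that $p\nmid N$. A \emph{meromorphic modular form modulo $p$} of level $N$ is a quotient $F=f/g\in\F((q))$, where $f$ and $g\neq0$ are reductions of holomorphic forms of integral weights on $\Gamma_1(N)$. We use the same symbols for $E_k$, $\Delta$, $j$, and their reductions. Every such $F$ is algebraic over $\F(j)$. We say that $F$ has an \emph{ordinary pole} if it has a pole at a place of $\F(j,F)$ where the value of $j$ is the invariant of an ordinary elliptic curve.

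\begin{theorem}\label{thm:main}
Let $p$ be any prime, and let $F=\sum_n c(n)q^n$ be a meromorphic modular form modulo $p$ which has an ordinary pole. Then, for every $\lambda\in\F$ and all sufficiently large $X$,
$$
\#\{1\leq n\leq X: c(n)\neq\lambda\}\gg_F\frac{X^{\frac23}}{\log X}.
$$
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}[leftmargin=*]
\item There is no restriction on the weight, on the number or the orders of the poles, or on the behavior at the cusps.
\item The hypothesis cannot be omitted. For $p\geq5$ one has $1/E_{p-1}=1$, and for $p=2$ one has $1/j=\sum_{n\geq0}q^{(2n+1)^2}$.
\item We expect the set in Theorem \ref{thm:main} to have positive density, but we do not prove this.
\end{enumerate}
\end{remarks}

The hypothesis is easy to check in the classical examples. Let $J_n\in\Z[T]$ be the polynomial for which $J_n(j)=q^{-n}+O(q)$.

\begin{corollary}\label{cor:classical}
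Each of the following sequences differs from any given $\lambda\in\F$ for $\gg X^{2/3}/\log X$ integers $n\leq X$:
\begin{enumerate}[leftmargin=*]
\item[\rm(1)] the coefficients of $1/E_4$ and of $1/j$, if $p\equiv1\pmod3$;
\item[\rm(2)] the coefficients of $1/E_6$, if $p\equiv1\pmod4$;
\item[\rm(3)] the coefficients of $1/E_2$, if $p\geq5$;
\item[\rm(4)] the values $J_n(\alpha)$, if $\alpha\in\F$ is an ordinary $j$-invariant.
\end{enumerate}
\end{corollary}

Theorem \ref{thm:main} also applies to the Lambert series of \cite{On1,On2,OS}. Since $p$ is in use, we write $\mathsf{P}(n)$ for the number of partitions of $n$.

\begin{corollary}\label{cor:partitions}
Let $D\equiv23\pmod{24}$ be positive and square-free. Then the sum
$$
\sum_{\substack{m\mid n\\ (m,6)=(n/m,D)=1}}\mathsf{P}\left(\frac{Dm^2+1}{24}\right)
$$
takes each parity for $\gg_D X^{2/3}/\log X$ integers $n\leq X$.
\end{corollary}

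\begin{remark}
Because of the sum over divisors, Corollary \ref{cor:partitions} does not give the same bound for the individual numbers $\mathsf{P}((Dm^2+1)/24)$.
\end{remark}

Let us describe the proof. For a large prime $\ell$, we study the Hecke translate $Y=F|U_\ell+F|V_\ell$. Our aim is to find $\gg\ell$ integers $n\ll\ell^2$ with $c(\ell n)\neq0$, and the theorem then follows by summing over $\ell$. Producing non-zero coefficients at multiples of a varying prime is an idea used by Kohnen and Ono \cite{KO}, and Hecke translates of large prime index are also the basis of \cite{Wa}.

We split $Y$ into residue classes modulo a power $K\asymp\ell$ of $p$. Classes which differ by a square factor are permuted by the modular group, a symmetry exploited by Kiming and Olsson \cite{KiO} and by Radu \cite{Ra}. We turn it into a quantitative statement, which shows that most classes in a suitable orbit contain a non-zero coefficient of $Y$ of index $O(\ell K)$. This alone is not enough, since the term $F|V_\ell$ could account for all of these coefficients. We rule this out with a determinant whose order of vanishing would grow quadratically in its size, although its degree grows only linearly. That step is modeled on the Wronskian method of St\"ohr and Voloch \cite{SV}.

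Section \ref{sec:prelim} collects the facts about modular forms modulo $p$ and their function fields which we need. The Sturm bound in residue classes is proved in Section \ref{sec:sturm}. In Section \ref{sec:hecke}, we show that ordinary poles survive under Hecke operators. The determinant argument occupies Section \ref{sec:multiples}, and in Section \ref{sec:proofs} we deduce Theorem \ref{thm:main} and its corollaries.

\section{Preliminaries}\label{sec:prelim}

This section introduces the spaces and fields in which we work. Replacing $N$ by a multiple, we assume throughout that $N\geq5$ and $p\nmid N$. The letters $K$, $K'$, and $\kappa$ always denote powers of $p$ larger than $1$, and $\ord$ is the order in $q$. As usual,
$$
\sum c(n)q^n\Big|U_\ell:=\sum c(\ell n)q^n,\qquad \sum c(n)q^n\Big|V_\ell:=\sum c(n)q^{\ell n}.
$$

\subsection{Modular forms modulo $p$}
For a group $\Gamma$ with $\Gamma_1(M)\subseteq\Gamma\subseteq\Gamma_0(M)$, let $\mathcal M_k(\Gamma)\subset\F[[q]]$ be the $\F$-span of the reductions of the holomorphic forms of weight $k$ on $\Gamma$ with integer coefficients. We abbreviate $\mathcal M_k:=\mathcal M_k(\Gamma_1(N))$, and we fix a valuation ring $\mathfrak O\subset\overline{\Q}$ with residue field $\F$. We use the following known results.

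\begin{enumerate}[leftmargin=*]
\item[(a)] The complex space of forms of weight $k$ on $\Gamma$ has a basis with integer coefficients, and $\Gamma_0(M)$ preserves the forms with integer coefficients \cite[Section 12.3]{DI}. This holds for all $M$, including those divisible by $p$. Consequently, $\mathcal M_k(\Gamma)$ is the set of reductions of the forms with coefficients in $\mathfrak O$, and $\Gamma_0(M)$ acts on it compatibly with reduction and with products.
\item[(b)] For $n\geq1$, the operator $U_p$ maps forms on $\Gamma_1(N)\cap\Gamma_0(p^n)$ to forms on $\Gamma_1(N)\cap\Gamma_0(p^{\max(n-1,1)})$ \cite[Lemma 1]{Li}. For $k\geq2$ it preserves $\mathcal M_k$, on which it agrees with $T_p$.
\item[(c)] The graded $\Z[1/N]$-algebra of forms on $\Gamma_1(N)$ with coefficients in $\Z[1/N]$ is finitely generated \cite{Ru}. Hence so is the $\F$-algebra $\bigoplus_k\mathcal M_k$.
\end{enumerate}

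Set $e:=p-1$ if $p\geq5$ and $e:=4$ if $p\leq3$. Then $E_e=1$ modulo $p$, so $1\in\mathcal M_{ek}(\Gamma)$ for every $k\geq0$.

\subsection{Function fields and heights}
Let $\mathcal L(\Gamma)\subset\F((q))$ be the field of quotients $f/g$ in which $f$ and $g\neq0$ lie in the same space $\mathcal M_k(\Gamma)$. It contains $j$, and it contains $f^e$ for every $f\in\mathcal M_k(\Gamma)$.

\begin{lemma}\label{lem:degree}
If $f,g\in\mathcal M_k(\Gamma)$ and $y=f/g\notin\F$, then $[\mathcal L(\Gamma):\F(y)]\leq k\mu/12$, where $\mu:=[\SL_2(\Z):\Gamma]$.
\end{lemma}
\begin{proof}
Take $d$ elements of $\mathcal L(\Gamma)$ which are linearly independent over $\F(y)$, and write them over a common denominator with numerators $f_1,\dots,f_d\in\mathcal M_{k'}(\Gamma)$. For every $n$, the $d(n+1)$ forms $f_if^{s}g^{n-s}$ with $0\leq s\leq n$ are linearly independent over $\F$. They lie in $\mathcal M_{k'+nk}(\Gamma)$, which has dimension at most $1+(k'+nk)\mu/12$ by the valence formula. Now let $n\to\infty$.
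\end{proof}

Taking $y=j$, we see that $\mathcal L(\Gamma)$ is a finite extension of $\F(j)$. All of our forms therefore lie in the algebraic closure $\Omega$ of $\F(j)$ in $\F((q))$. The definition of an ordinary pole makes sense for every $G\in\Omega$, and it may be tested in any finite extension of $\F(j,G)$. The elements without an ordinary pole form a ring.

If $y_1,\dots,y_n$ lie in a finite extension $\mathcal L$ of $\F(j)$, we define their \emph{height} by
$$
\htt(y_1,\dots,y_n):=\frac{1}{[\mathcal L:\F(j)]}\sum_v\max\bigl(0,-v(y_1),\dots,-v(y_n)\bigr),
$$
where $v$ runs over the normalized valuations of $\mathcal L/\F$. This does not depend on $\mathcal L$. For a single non-constant $y$, we have $\htt(y)=[\mathcal L:\F(y)]/[\mathcal L:\F(j)]$. A polynomial of degree at most $d$ in $y_1,\dots,y_n$ has height at most $d\,\htt(y_1,\dots,y_n)$.

\subsection{Restriction to residue classes}
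For $G=\sum c(n)q^n$, we write
$$
G_{K,r}:=\sum_{n\equiv r\ (\mathrm{mod}\ K)}c(n)q^n.
$$
If $h\in\F((q))$, then $h^K\in\F((q^K))$, and therefore
\begin{equation}\label{eqn:Kthpower}
\left(Gh^K\right)_{K,r}=G_{K,r}\,h^K.
\end{equation}
A \emph{square class} is a coset $\mathcal C$ of the squares in $\Z_p^\times$, and $G_{\mathcal C}$ denotes the part of $G$ supported on $\mathcal C$. If $K\geq8$, then $\mathcal C$ is a union of at least $K/8$ residue classes modulo $K$. Finally, let
$$
\Gamma_K^0:=\Gamma_1(N)\cap\Gamma_0\!\left(K^2\right),\qquad\Gamma_K:=\Gamma_K^0\cap\Gamma_1(K).
$$
We have $[\SL_2(\Z):\Gamma_K]\ll_NK^3$, and every unit modulo $K$ is the upper left entry of some element of $\Gamma_K^0$.

\begin{lemma}\label{lem:transform}
Let $f$ be a complex holomorphic form of weight $k$ on $\Gamma_1(N)$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_K^0$, we have $f_{K,r}|_k\gamma=f_{K,a^2r}$. In particular, $f_{K,r}$ is a form on $\Gamma_K$.
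\end{lemma}
\begin{proof}
With $\tau_x:=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, we have $f_{K,r}=\frac1K\sum_{u\ (\mathrm{mod}\ K)}\exp(-2\pi iru/K)\,f|_k\tau_{u/K}$. The matrix
$$
\tau_{u/K}\,\gamma\,\tau_{-d^2u/K}=\begin{pmatrix}a+\frac{uc}{K}&b-\frac{ubcd}{K}-\frac{u^2cd^2}{K^2}\\[2pt] c&d-\frac{ucd^2}{K}\end{pmatrix}
$$
lies in $\Gamma_1(N)$, so $f|_k\tau_{u/K}\gamma=f|_k\tau_{d^2u/K}$. The claim follows on replacing $u$ by $a^2u$.
\end{proof}

By Lemma \ref{lem:transform} and \eqref{eqn:Kthpower}, the series $F_{K,r}$ and $F_{\mathcal C}$ lie in $\Omega$ for every meromorphic modular form $F$ modulo $p$.

\section{A Sturm bound in residue classes modulo powers of $p$}\label{sec:sturm}

Here we bound the order of vanishing of polynomials in the series $Y_{K,r}$. For a form of weight $k$ on $\Gamma_K$, Sturm's theorem \cite{St} gives the bound $O(kK^3)$. We show that the typical order is $O(k+K^2)$.

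\begin{definition}
An \emph{expression} in $Y\in\F((q))$ of degree $n$ and modulus $K$ is a series $Z=P((Y_{K,r})_r)$, given together with a homogeneous polynomial $P$ of degree $n$ over $\F$ whose variables are indexed by $r\in\Z/K\Z$. For $a\in\Z_p^\times$, its \emph{conjugate} is $Z^{(a)}:=P((Y_{K,a^2r})_r)$.
\end{definition}

Conjugation respects sums and products. Suppose that $K'\geq K$. Splitting each $Y_{K,r}$ into classes modulo $K'$ turns $Z$ into an expression of modulus $K'$ with the same conjugates. By collecting the monomials whose indices sum to $s$, we see that $Z_{K',s}$ is an expression of degree $n$ and modulus $K'$, and that
\begin{equation}\label{eqn:conjrule}
\left(Z_{K',s}\right)^{(a)}=\bigl(Z^{(a)}\bigr)_{K',a^2s}.
\end{equation}
We give $\Z_p^\times$ the Haar measure of total mass $1$.

\begin{proposition}\label{prop:sturm}
There is a constant $C\geq1$, depending only on $p$ and $N$, with the following property. Suppose that $Yh^K\in\mathcal M_k$ for some non-zero $h\in\F[[q]]$, and let $Z$ be an expression in $Y$ of degree $n$ and modulus $K$.
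\begin{enumerate}[leftmargin=*]
\item[\rm(1)] For every $a\in\Z_p^\times$, we have $Z^{(a)}=0$ if and only if $Z=0$.
\item[\rm(2)] If $Z\neq0$, then $\ord Z^{(a)}\leq Cn\left(k+K^2\right)$ for all $a$ in a set of measure at least $3/4$.
\end{enumerate}
\end{proposition}

The proof rests on a height estimate, which we establish first for a fixed form and then uniformly in the weight.

\subsection{Heights in fixed weight}
\begin{lemma}\label{lem:fixed}
For fixed $x\in\mathcal M_k$, we have $\htt((x_{\kappa,r})_r)\ll_x\kappa^2$.
\end{lemma}
\begin{proof}
By (a), the group $\Gamma_\kappa^0$ acts on $\mathcal L(\Gamma_\kappa)$ by automorphisms which fix $\F(j)$. By Lemma \ref{lem:transform}, the orbit of the non-zero element $\Delta_{\kappa,1}/\Delta$ consists of the elements $\Delta_{\kappa,a^2}/\Delta$. Their numerators are non-zero and have disjoint supports for distinct $a^2$ modulo $\kappa$. Hence
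\begin{equation}\label{eqn:lowerdegree}
[\mathcal L(\Gamma_\kappa):\F(j)]\geq\frac{\kappa}{8}.
\end{equation}

Since $\F$ is infinite, there is a linear combination $y$ of the series $x_{\kappa,r}^e$ whose divisor of poles is the least upper bound of their divisors of poles. Thus $\htt(y)=e\,\htt((x_{\kappa,r})_r)$, and we may assume that $y$ is not constant. Both $y$ and $1$ lie in $\mathcal M_{ek}(\Gamma_\kappa)$, so Lemma \ref{lem:degree} gives $[\mathcal L(\Gamma_\kappa):\F(y)]\ll\kappa^3$. Dividing by \eqref{eqn:lowerdegree} yields the claim.
\end{proof}

\subsection{Heights in arbitrary weight}
\begin{lemma}\label{lem:height}
For all $k$ and all $H\in\mathcal M_k$, we have $\htt((H_{K,r})_r)\ll_{p,N}k+K^2$.
\end{lemma}
\begin{proof}
Define operators $\theta_n$ on $\F[[q]]$ by $\theta_n(\sum c(s)q^s):=\sum\binom{s}{n}c(s)q^s$. Vandermonde's identity gives the Leibniz rule $\theta_n(fg)=\sum_{i=0}^n\theta_i(f)\theta_{n-i}(g)$. By Lucas' theorem, the functions $s\mapsto\binom sn$ with $0\leq n<\kappa$ have period $\kappa$ modulo $p$. Their matrix of values is unitriangular, so they form a basis of the functions $\Z/\kappa\Z\to\F$. The operators $\theta_0,\dots,\theta_{\kappa-1}$ therefore span the same space as the operators $G\mapsto G_{\kappa,r}$.

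Using (c), fix generators $x_1,\dots,x_t$ of $\bigoplus_k\mathcal M_k$ of positive weights. Then $H$ is a polynomial of degree at most $k$ in them. It follows that each $H_{K,r}$ is a linear combination of products
$$
\theta_{n_1}(x_{i_1})\cdots\theta_{n_d}(x_{i_d})\qquad\text{with }d\leq k\text{ and }n_1+\dots+n_d<K.
$$
In such a product, at most $k$ factors have $n_\nu=0$. For each $\kappa\in\{p,p^2,\dots,K\}$, at most $pK/\kappa$ factors have $\kappa/p\leq n_\nu<\kappa$, and each of these is a linear combination of the series $(x_i)_{\kappa,r}$. We estimate the poles at each place and apply Lemma \ref{lem:fixed} to obtain
$$
\htt\left((H_{K,r})_r\right)\leq k\,\htt(x_1,\dots,x_t)+\sum_{\kappa\leq K}\frac{pK}{\kappa}\sum_{i=1}^t\htt\left(((x_i)_{\kappa,r})_r\right)\ll k+K\sum_{\kappa\leq K}\kappa\ll k+K^2.
$$
\end{proof}

\subsection{Taking norms}
We can now prove the main result of this section.

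\begin{proof}[Proof of Proposition \ref{prop:sturm}]
By \eqref{eqn:Kthpower}, replacing $Y$ by $Yh^K$ multiplies every $Z^{(a)}$ by $h^{nK}$, which has non-negative order. We may thus assume that $Y\in\mathcal M_k$. Lift $Y$ and the polynomial $P$ to $\mathfrak O$. By Lemma \ref{lem:transform}, the resulting lifts of the $Z^{(a)}$, for $a\in(\Z/K\Z)^\times$, are forms of weight $nk$ on $\Gamma_K$, and $\Gamma_K^0$ permutes them transitively. Together with (a), this proves (1).

For (2), let $\varphi(K)$ be the number of units modulo $K$ and set
$$
\Pi:=\prod_{a\in(\Z/K\Z)^\times}Z^{(a)}.
$$
This is a non-zero element of $\mathcal M_{w}(\Gamma_K^0)$, where $w:=nk\varphi(K)$. A form $f$ with integer coefficients satisfies $f\equiv f^{K^2}|U_{K^2}\pmod p$, so (b) implies that
$$
\mathcal M_w\left(\Gamma_K^0\right)\subseteq\mathcal M_{wK^2}\bigl(\Gamma_1(N)\cap\Gamma_0(p)\bigr).
$$
Hence $\Pi^e$ lies in the field $\mathcal L:=\mathcal L(\Gamma_1(N)\cap\Gamma_0(p))$, which is independent of $K$. Since $\ord j=-1$, the function $\ord$ is one of the normalized valuations of $\mathcal L$. A function has as many zeros as poles, so Lemma \ref{lem:height} gives
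$$
\sum_{a\in(\Z/K\Z)^\times}\ord Z^{(a)}=\ord\Pi\leq[\mathcal L:\F(j)]\,\htt(\Pi)\ll\varphi(K)\,n\left(k+K^2\right).
$$
All terms on the left are non-negative. At most a quarter of them can therefore exceed four times their mean, which proves (2).
\end{proof}

\section{Hecke operators and ordinary poles}\label{sec:hecke}

In this section, $F=f/g$ is a meromorphic modular form modulo $p$ of level $N$, with $f\in\mathcal M_{k_1}$ and $g\in\mathcal M_{k_2}$. After multiplying $f$ and $g$ by $E_e$, we may assume that $k_1,k_2\geq2$. We bound the denominators of the Hecke translates of $F$ and then study their poles.

\subsection{Denominators}
Let $\ell\equiv1\pmod{pN}$ be prime, and let $\zeta\in\F$ be a primitive $\ell$th root of unity. Define $\ell+1$ embeddings of $\F((q))$ into $\F((q^{1/\ell}))$ by
$$
\iota_u(G):=G\!\left(\zeta^uq^{1/\ell}\right)\quad(0\leq u<\ell),\qquad\iota_\infty(G):=G\!\left(q^\ell\right).
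$$
Since $\ell\equiv1\pmod p$, we have $G|U_\ell=\sum_{0\leq u<\ell}\iota_u(G)$ and $G|V_\ell=\iota_\infty(G)$.

\begin{lemma}\label{lem:denominator}
Let $Y:=F|U_\ell+F|V_\ell$ and $A:=k_1+2k_2$. There is a non-zero $h\in\mathcal M_{k_2(\ell+1)}$ with $Yh\in\mathcal M_{k_1+k_2\ell}$. In particular, for every $K$ we have $Yh^K\in\mathcal M_k$ for some $k\leq A\ell K$.
\end{lemma}
\begin{proof}
As $\ell\equiv1\pmod N$, right multiplication by $\Gamma_1(N)$ permutes the cosets $\Gamma_1(N)\gamma$, where $\gamma$ runs over $\left(\begin{smallmatrix}\ell&0\\0&1\end{smallmatrix}\right)$ and the matrices $\left(\begin{smallmatrix}1&u\\0&\ell\end{smallmatrix}\right)$ with $0\leq u<\ell$. Lift $f$ and $g$ to $\mathfrak O$, and normalize the slash operator without a determinant factor. Then
$$
\prod_\gamma g|\gamma\qquad\text{and}\qquad\sum_\gamma(f|\gamma)\prod_{\gamma'\neq\gamma}g|\gamma'
$$
are holomorphic forms on $\Gamma_1(N)$ with coefficients in $\mathfrak O$. Their reductions are $h:=\prod_u\iota_u(g)$ and $h\sum_u\iota_u(F)=hY$, where $u$ takes all $\ell+1$ values. Finally, the weight of $Yh^K$ is at most $k_1+k_2(\ell+1)K\leq A\ell K$.
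\end{proof}

\subsection{Persistence of ordinary poles}
The modular polynomial $\Phi_\ell$ is symmetric and satisfies $\Phi_\ell(j,T)=\prod_u(T-\iota_u(j))$. It is irreducible over $\F(j)$ by a theorem of Igusa \cite{Ig}. The \emph{conductor} of an ordinary $j$-invariant $\alpha$ is the conductor $\mathfrak f$ of the endomorphism ring of the corresponding curve. The $\ell+1$ roots of $\Phi_\ell(\alpha,T)$, counted with multiplicity, are ordinary, and their conductors are as follows \cite[Proposition 23]{Ko}:
\begin{itemize}[leftmargin=*]
\item if $\ell\nmid\mathfrak f$, then at most two roots have conductor $\mathfrak f$, and the others have conductor $\ell\mathfrak f$;
\item if $\ell\mid\mathfrak f$, then exactly one root has conductor $\mathfrak f/\ell$, and the others have conductor $\ell\mathfrak f$.
\end{itemize}

\begin{lemma}\label{lem:persist}
Suppose that $G\in\Omega$ has an ordinary pole. Then, for every sufficiently large prime $\ell\equiv1\pmod{pN}$, both $G|U_\ell+G|V_\ell$ and $G|U_\ell-G$ have an ordinary pole.
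\end{lemma}
\begin{proof}
Let $\mathcal L:=\F(j,G)$, and let $\mathcal J$ be the finite set of values of $j$ at the ordinary poles of $G$. We take $\ell$ larger than $3[\mathcal L:\F(j)]$ and larger than the conductor of every element of $\mathcal J$.

Choose a place $v$ of $\iota_0(\mathcal L)$ at which $\iota_0(G)$ has a pole and $\iota_0(j)$ takes a value $\alpha\in\mathcal J$. The series $j$ is a root of $\Phi_\ell(\iota_0(j),T)$. By Igusa's theorem, its minimal polynomial over $\iota_0(\mathcal L)$ has degree at least $3$. This polynomial is integral at $v$, and its reduction divides $\Phi_\ell(\alpha,T)$. The reduction hence has a root $\beta$ whose conductor is divisible by $\ell$. We extend $v$ to a place of the compositum of $\mathcal L$ and all $\iota_u(\mathcal L)$ in such a way that $j$ takes the value $\beta$.

At this place, the values of the $\iota_u(j)$ are the roots of $\Phi_\ell(\beta,T)$. At most one of these has conductor prime to $\ell$, and the value $\alpha$ of $\iota_0(j)$ is such a root. Thus $\beta$ and the values of the $\iota_u(j)$ with $u\neq0$ are ordinary and lie outside $\mathcal J$. Therefore $G$ and all $\iota_u(G)$ with $u\neq0$, including $u=\infty$, are regular at this place, while $\iota_0(G)$ has a pole. This proves both claims.
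\end{proof}

\subsection{Exponents prime to $p$}
For $F=\sum c(n)q^n$ and $\nu\geq0$, set $F^{[\nu]}:=\sum c(p^\nu n)^{1/p^\nu}q^n$.

\begin{lemma}\label{lem:primetop}
Each $F^{[\nu]}$ is a meromorphic modular form modulo $p$ of level $N$. If $F$ has an ordinary pole, then $F^{[\nu]}_{\mathcal C}$ has an ordinary pole for some $\nu\geq0$ and some square class $\mathcal C$.
\end{lemma}
\begin{proof}
Writing $F=fg^{p-1}/g^p$, we find that $F^{[1]}=(fg^{p-1})^{[1]}/g$. The numerator lies in $\mathcal M_{k_1+(p-1)k_2}$, by (b) and because this space has a basis over $\F_p$. The first claim follows by induction. Moreover,
$$
F^{[\nu]}=\sum_{\mathcal C}F^{[\nu]}_{\mathcal C}+\bigl(F^{[\nu+1]}\bigr)^p.
$$
Let $v$ be a valuation of $\Omega$ which extends an ordinary pole of $F$. If no $F^{[\nu]}_{\mathcal C}$ had an ordinary pole, then we would have $v(F^{[\nu]})=p^{-\nu}v(F)<0$ for all $\nu$. This is impossible, since $(F^{[\nu]})^e$ lies in $\mathcal L(\Gamma_1(N))$, on which $v$ is discrete.
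\end{proof}

\section{Coefficients at multiples of a large prime}\label{sec:multiples}

Throughout this section, $F=\sum c(n)q^n$ is a meromorphic modular form modulo $p$ of level $N$, and $\mathcal C$ is a square class for which $F_{\mathcal C}$ has an ordinary pole. The coefficients of $F$ lie in a finite field $\F_Q$, since the spaces $\mathcal M_k$ have finite bases over $\F_p$. With $C$ as in Proposition \ref{prop:sturm} and $A$ as in Lemma \ref{lem:denominator}, we put
$$
\delta:=8p,\qquad B:=C\delta(A+1).
$$
We then fix an integer $m$ and a power $R$ of $p$ such that
\begin{equation}\label{eqn:constants}
m>2B+1,\qquad R>B(Q+1)m.
\end{equation}

\begin{proposition}\label{prop:multiples}
Let $K$ be a sufficiently large power of $p$, and let $\ell\equiv1\pmod{8pN}$ be a prime with $\ell\geq R^{2m}K$. Then $c(\ell n)\neq0$ for at least $K/(128m)$ integers $n$ with $1\leq n<R^m\ell K$.
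\end{proposition}

We assume for the rest of the section that the conclusion fails for some large $K$ and some $\ell$. In Lemmas \ref{lem:constants} and \ref{lem:rank} we construct $m$ series which are independent in a strong sense, and we then show that a determinant built from them vanishes to too high an order.

\subsection{A family of products}
Let $Y:=F|U_\ell+F|V_\ell\in\F_Q((q))$, and let $h$ be as in Lemma \ref{lem:denominator}. By that lemma, Proposition \ref{prop:sturm} applies to $Y$ for every modulus. Since $\ell$ is a square in $\Z_p^\times$, we have $Y_{\mathcal C}=F_{\mathcal C}|U_\ell+F_{\mathcal C}|V_\ell$, which is non-zero by Lemma \ref{lem:persist}. Proposition \ref{prop:sturm} (1) then shows that $Y_{K,r}\neq0$ for every $r\in\mathcal C$.

The number $1-\delta$ is also a square in $\Z_p^\times$. For $r\in\mathcal C$, we may therefore define the non-zero series
$$
u(r):=Y_{K,r}^{\,\delta-1}\,Y_{K,(1-\delta)r}.
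$$
It lies in $\F_Q((q^K))$, because the indices of its $\delta$ factors sum to $0$. It is an expression of degree $\delta$ and modulus $K$, and $u(r)^{(a)}=u(a^2r)$.

\begin{lemma}\label{lem:constants}
The series $u(r)$ with $r\in\mathcal C$ span a space of dimension at least $m$ over $\F$.
\end{lemma}
\begin{proof}
Let $a:=1+8p$. By Proposition \ref{prop:sturm} (1), the rule $u(r)\mapsto u(a^2r)$ defines a linear automorphism $\sigma$ of the span. The order of $\sigma$ is a power of $p$, so $\sigma-1$ is nilpotent. If the dimension is less than $m$, then $\sigma^{p^m}-1=(\sigma-1)^{p^m}=0$. Hence $u(tr)=u(r)$ for all $r\in\mathcal C$, where $t:=a^{2p^m}$. Note that $t\not\equiv1\pmod K$, since $K$ is large.

Set $o(r):=\ord Y_{K,tr}-\ord Y_{K,r}$. Comparing the orders of $u(tr)$ and $u(r)$ gives
$$
o((1-\delta)r)=-(\delta-1)\,o(r).
$$
Choosing $r$ with $|o(r)|$ maximal, we conclude that $o$ vanishes identically. This contradicts $o(r)\equiv(t-1)r\not\equiv0\pmod K$.
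\end{proof}

We fix $r_1,\dots,r_m\in\mathcal C$ such that the series $u_i:=u(r_i)$ are linearly independent over $\F$, and we write
$$
K_\nu:=R^\nu K\quad(0\leq\nu\leq m),\qquad\mathcal R:=\F\bigl[\bigl[q^\ell\bigr]\bigr]+q^{\ell K_m}\F[[q]].
$$
The set $\mathcal R$ is a ring, and it is stable under restriction to residue classes. The order of a non-zero element of $\mathcal R$ is either at least $\ell K_m$ or a non-negative multiple of $\ell$.

Call $a\in\Z_p^\times$ \emph{good} if $u_i^{(a)}\in\mathcal R$ for all $i$. We claim that
\begin{equation}\label{eqn:good}
\text{the good $a$ form a set of measure at least $3/4$.}
\end{equation}
Indeed, let $r\in\mathcal C$. If $Y_{K,r}\notin\mathcal R$, then the class of $r$ modulo $K$ contains either a negative exponent of $Y$ or an integer $1\leq n<\ell K_m$ with $c(\ell n)\neq0$. The number of negative exponents of $Y$ is bounded in terms of $F$. By our assumption, there are thus at most $K/(64m)$ such classes. As $a$ varies, each of the $2m$ numbers $a^2r_i$ and $a^2(1-\delta)r_i$ is uniformly distributed over at least $K/8$ classes. The $a$ which are not good hence have measure at most $2m\cdot8/(64m)=1/4$.

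\subsection{Independence over a field of Laurent series}
We use the following observation. The decomposition $\F((q))=\bigoplus_{0\leq s<K'}q^s\,\F((q^{K'}))$ shows that series $y_1,\dots,y_n$ are linearly independent over $\F((q^{K'}))$ if and only if the matrix $((y_i)_{K',s})_{i,s}$ has a non-zero minor of size $n$.

\begin{lemma}\label{lem:rank}
The series $u_1,\dots,u_m$ are linearly independent over $\F((q^{K_m}))$.
\end{lemma}
\begin{proof}
Let $\rho_\nu$ be the dimension of their span over $\F((q^{K_\nu}))$. Then $1\leq\rho_0\leq\rho_1\leq\dots\leq\rho_m\leq m$. If $\rho_m<m$, then there is a $\nu<m$ with $\rho_\nu=\rho_{\nu+1}=:n<m$. After reordering, we may assume that $u_1,\dots,u_n$ are independent over $\F((q^{K_\nu}))$. They then also form a basis of the span over $\F((q^{K_{\nu+1}}))$, so
\begin{equation}\label{eqn:relation}
u_m=\xi_1u_1+\dots+\xi_nu_n\qquad\text{with }\xi_i\in\F\bigl(\bigl(q^{K_{\nu+1}}\bigr)\bigr).
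\end{equation}
The $u_i$ are independent over $\F$, so we may further assume that $\xi_1\notin\F$.

Let $D$ be a non-zero minor of size $n$ of the matrix $((u_i)_{K_\nu,s})_{i\leq n,\,s}$, and let $D'$ be the same minor with $u_1$ replaced by $u_m$. Both are expressions of degree $n\delta$ and modulus $K_\nu$. Restricting \eqref{eqn:relation} to classes modulo $K_\nu$ and applying Cramer's rule gives $D'=\xi_1D$. Consequently, the expression
$$
Z:=D\prod_{x\in\F_Q}\left(D'-xD\right)
$$
is non-zero, and its degree is at most $(Q+1)m\delta$. By Proposition \ref{prop:sturm} (2), Lemma \ref{lem:denominator}, and \eqref{eqn:good}, there is a good $a$ for which
\begin{equation}\label{eqn:ordZ}
\ord Z^{(a)}\leq C(Q+1)m\delta\left(A\ell K_\nu+K_\nu^2\right)\leq B(Q+1)m\,\ell K_\nu<\ell K_{\nu+1}.
\end{equation}
Here we used $K_\nu\leq\ell$ and \eqref{eqn:constants}. We now make three observations about the $Q+1$ factors $D^{(a)}$ and $D'^{(a)}-xD^{(a)}$ of $Z^{(a)}$.

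Firstly, they lie in $\mathcal R$, by \eqref{eqn:conjrule} and because $a$ is good. By \eqref{eqn:ordZ}, their orders lie in $[0,\ell K_{\nu+1})$, and so these orders are multiples of $\ell$.

Secondly, the orders are congruent modulo $K_{\nu+1}$. To see this, note that $\xi_1\in\F((q^{K_{\nu+1}}))$ implies
$$
D'_{K_{\nu+1},s}\,D-D'\,D_{K_{\nu+1},s}=0\qquad\text{for all }s.
$$
By Proposition \ref{prop:sturm} (1) and \eqref{eqn:conjrule}, the same identities hold for $D^{(a)}$ and $D'^{(a)}$. Thus $D'^{(a)}/D^{(a)}$ is a quotient of two series supported on a single class modulo $K_{\nu+1}$, and hence it lies in $\F((q^{K_{\nu+1}}))$.

Thirdly, two of the orders are different. Indeed, if $D^{(a)}$ and $D'^{(a)}$ have the same order, then their leading terms cancel in $D'^{(a)}-xD^{(a)}$ for some $x\in\F_Q$.

Two integers in $[0,\ell K_{\nu+1})$ therefore differ by a non-zero multiple of $\ell K_{\nu+1}$, which is absurd.
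\end{proof}

\subsection{The determinant}
We compare two estimates for a minor of full size.

\begin{proof}[Proof of Proposition \ref{prop:multiples}]
Let $H:=Yh^K$, a holomorphic form of weight at most $A\ell K$. By \eqref{eqn:Kthpower}, we have $u_ih^{\delta K}=H_{K,r_i}^{\delta-1}H_{K,(1-\delta)r_i}$. By Lemma \ref{lem:rank}, there are residues $s_1,\dots,s_m$ for which
$$
W:=\det\Bigl(\bigl(u_ih^{\delta K}\bigr)_{K_m,s_{i'}}\Bigr)_{1\leq i,i'\leq m}\neq0.
$$
This is an expression in $H$ of degree $m\delta$ and modulus $K_m$. We apply Proposition \ref{prop:sturm} to the holomorphic form $H$ itself. Since $K_m^2\leq\ell K$, we obtain from \eqref{eqn:good} a good $a$ such that $W^{(a)}\neq0$ and
\begin{equation}\label{eqn:upper}
\ord W^{(a)}\leq Cm\delta\left(A\ell K+K_m^2\right)\leq Bm\,\ell K.
\end{equation}

On the other hand, \eqref{eqn:conjrule} gives
$$
W^{(a)}=\det\Bigl(\bigl(u_i^{(a)}h^{\delta K}\bigr)_{K_m,a^2s_{i'}}\Bigr)_{1\leq i,i'\leq m}.
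$$
In particular, the $u_i^{(a)}$ are linearly independent over $\F$. Choose a basis $y_1,\dots,y_m$ of their $\F$-span with strictly increasing orders. Each $y_i$ lies in $\mathcal R\cap\F((q^K))$, so its order is either a non-negative multiple of $\ell K$ or at least $\ell K_m\geq m\ell K$. Hence $\ord y_i\geq(i-1)\ell K$.

Replacing the $u_i^{(a)}$ by the $y_i$ multiplies the determinant by a non-zero constant. Neither multiplication by $h^{\delta K}$ nor restriction to a residue class lowers the order, and so
$$
\ord W^{(a)}\geq\sum_{i=1}^m\ord y_i\geq\frac{m(m-1)}{2}\,\ell K.
$$
As $m>2B+1$, this contradicts \eqref{eqn:upper}.
\end{proof}

\section{The proofs of Theorem \ref{thm:main} and Corollaries \ref{cor:classical} and \ref{cor:partitions}}\label{sec:proofs}

It remains to sum over $\ell$ and to locate an ordinary pole in each example.

\begin{proof}[Proof of Theorem \ref{thm:main}]
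We begin with $\lambda=0$. The $n$th coefficient of $F^{[\nu]}$ is non-zero if and only if $c(p^\nu n)\neq0$. By Lemma \ref{lem:primetop}, we may therefore assume that $F_{\mathcal C}$ has an ordinary pole for some square class $\mathcal C$. With $m$ and $R$ as in \eqref{eqn:constants}, let $K$ be the largest power of $p$ with $4R^{5m}K^3\leq X$. Then $K\asymp X^{1/3}$.

By the prime number theorem in arithmetic progressions, the interval $[R^{2m}K,2R^{2m}K]$ contains $\gg K/\log K$ primes $\ell\equiv1\pmod{8pN}$. For each of them, Proposition \ref{prop:multiples} provides $\gg K$ integers $n\geq1$ with
$$
c(\ell n)\neq0\qquad\text{and}\qquad\ell n<R^m\ell^2K\leq X.
$$
For large $X$ we have $K^4>X$, so a positive integer up to $X$ is divisible by at most three of these primes. The number of distinct products $\ell n$ is thus $\gg K^2/\log K\gg X^{2/3}/\log X$.

Now let $\lambda$ be arbitrary. By Lemma \ref{lem:persist}, we may fix a prime $\ell_0\equiv1\pmod{pN}$ for which
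$$
F|U_{\ell_0}-F=\sum_n\bigl(c(\ell_0n)-c(n)\bigr)q^n
$$
has an ordinary pole. This series equals $(F|U_{\ell_0}+F|V_{\ell_0})-F|V_{\ell_0}-F$. By Lemma \ref{lem:denominator}, all three terms are quotients of forms on $\Gamma_1(N\ell_0)$ whose weights differ by $k_1-k_2$. The series is hence a meromorphic modular form modulo $p$ of level $N\ell_0$. By the case already proved, $c(\ell_0n)\neq c(n)$ for $\gg X^{2/3}/\log X$ integers $n\leq X/\ell_0$. For each such $n$, one of $c(n)$ and $c(\ell_0n)$ differs from $\lambda$, and every index arises at most twice in this way.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classical}]
For $p\geq5$, the form $E_{p-1}$ reduces to the Hasse invariant. Thus $\Delta^{1-p}=E_{p-1}^{12}/\Delta^{p-1}$ is a polynomial in $j$ whose roots are the supersingular invariants. For $p\leq3$, we have $\Delta=1/j$, and $0$ is supersingular. In all cases, $\Delta$ has neither a zero nor a pole at a place where $j$ takes an ordinary value.

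The invariant $0$ is ordinary if $p\equiv1\pmod3$, and $1728$ is ordinary if $p\equiv1\pmod4$. Parts (1) and (2) now follow from Theorem \ref{thm:main}, since $E_4^3=j\Delta$ and $E_6^2=(j-1728)\Delta$.

For (3), we use that $E_2=E_{p+1}$ modulo $p$, and that $E_{p-1}$ and $E_{p+1}$ are coprime as polynomials in $E_4$ and $E_6$ over $\F_p$ \cite{SD}. It follows that $E_2^{12}/\Delta^{p+1}$ is a monic polynomial of degree $p+1$ in $j$ without supersingular roots. Hence $1/E_2$ has an ordinary pole.

For (4), the identity of Asai, Kaneko, and Ninomiya \cite{AKN} reads
$$
1+\sum_{n\geq1}J_n(\alpha)q^n=\frac{E_4^2E_6}{E_4^3-\alpha\Delta}.
$$
The sixth power of the right-hand side is $\Delta\,j^4(j-1728)^3(j-\alpha)^{-6}$. This has a pole where $j=\alpha$, because an ordinary invariant cannot equal both $0$ and $1728$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:partitions}]
Let $p=2$, and let $F_D\in\F_2[[q]]$ be the generating function of the sums in question. The function $t:=\eta(z)^{12}/\eta(3z)^{12}$ is a quotient of holomorphic forms of weight $6$ on $\Gamma_0(3)$ with integer coefficients, and $j=(t+1)^4/t^3$ modulo $2$. Ono \cite[Proposition 3 and Lemma 4]{On2} proved that
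$$
F_D=\frac{t\,G'(t)}{G(t)},
$$
where $G\in\F_2[T]$ is square-free, has degree twice the class number of $\Q(\sqrt{-D})$, and satisfies $G(0)=G(1)=1$. Thus $F_D$ is a meromorphic modular form modulo $2$ of level $3$ with a pole at each root of $G$. At such a root the value of $j$ is finite and non-zero, and hence ordinary. The claim follows from Theorem \ref{thm:main} with $\lambda=0$ and $\lambda=1$.
\end{proof}

\end{document}
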